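\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\GL}{GL}
\newcommand{\defterm}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}

\title{Curves of small gonality on hypersurfaces}
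\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce two statements about gonality from the geometric Lang conjecture, a proof of which has recently been announced.
On every smooth hypersurface of degree \(e\) in \(\bP^{n+1}\), the curves of gonality at most \(e-n-2\) lie in a proper Zariski closed subset.
On a Zariski general hypersurface, and hence on some hypersurface defined over \(\bQ\), all curves have gonality at least \(e-2n+1\).

Both rest on an unconditional theorem: if the canonical bundle of \(X\) is sufficiently positive, then every subvariety of the \(d\)-th symmetric power of \(X\) whose cycles sweep out \(X\) is of general type.
The amount of positivity required is optimal.
We prove this by combining traces of canonical forms with a theorem of Campana and P\u{a}un.
\end{abstract}

\maketitle

\section{Introduction}

This paper extends the geometric Lang conjecture from rational curves to curves of bounded gonality.
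We use the conjecture in the following form.

\begin{conjecture} \cite{lang} \label{conj:lang}
Let \(X\) be a complex variety of general type.
Then the union of the subvarieties of \(X\) which are not of general type is not Zariski dense in \(X\).
\end{conjecture}

OpenAI has announced a proof of Conjecture~\ref{conj:lang}; see \cite[Theorem~3.4]{cfttwy} and the paragraph which follows it.
We have not checked that proof, so we list the conjecture as a hypothesis wherever it is used.

Call a positive-dimensional variety \(Y\) \defterm{\(d\)-exceptional} if it has a dominant, generically finite rational map of degree at most \(d\) to a variety which is not of general type.
For example, curves of gonality at most \(d\) are \(d\)-exceptional.
Let \(\Exc_d(X)\) be the Zariski closure of the union of the \(d\)-exceptional subvarieties of \(X\).
Conjecture~\ref{conj:lang} says that \(\Exc_1(X) \neq X\) when \(X\) is of general type.
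For \(d \geq 2\), a stronger hypothesis is needed, since a double cover of projective space can be of general type.

\begin{question} \label{question}
Fix \(n\) and \(d\), and let \(e\) be large.
\begin{enumerate}[(i)]
\item Does every smooth hypersurface of degree \(e\) in \(\bP^{n+1}\) have a proper closed subset containing all of its curves of gonality at most \(d\)?
\item Is there such a hypersurface, defined over a number field, which contains no curve of gonality at most \(d\)?
\end{enumerate}
\end{question}

A curve \(C\) of degree \(\delta\), geometric genus \(g\) and gonality \(d\) on such a hypersurface \(X\) has \(K_X \cdot C = (e-n-2)\delta\).
It also has \(2g-2 < 2(d-1)\delta\), by Castelnuovo's inequality.
So the function field analogue of Vojta's conjecture on points of bounded degree \cite{vojta} predicts a positive answer to (i) when \(2(d-1) < e-n-2\).
We answer both questions using only Conjecture~\ref{conj:lang}, and for (i) we reach about twice this range.

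\subsection{Results for hypersurfaces}

The first theorem concerns all smooth hypersurfaces.

\begin{theorem} \label{thm:smooth}
Assume Conjecture~\ref{conj:lang}.
Let \(X \subset \bP^{n+1}\) be a smooth hypersurface of degree \(e \geq n+3\).

Then \(\Exc_{e-n-2}(X) \neq X\).
More precisely, \(\Exc_{e-n-2}(X)\) lies in a hypersurface which does not contain \(X\) and whose degree is bounded in terms of \(n\) and \(e\).
\end{theorem}

The second theorem controls every curve, on a Zariski open set of hypersurfaces.
We write \(\covgon\) for covering gonality (see section~\ref{sec:definitions}).

\begin{theorem} \label{thm:general}
Assume Conjecture~\ref{conj:lang}.
Let \(n\) and \(e\) be positive integers.

There is a non-empty Zariski open set of hypersurfaces \(X \subset \bP^{n+1}\) of degree \(e\) for which every subvariety \(Y \subset X\) of dimension \(s \geq 1\) satisfies
\[ \covgon(Y) \geq e-2n+s. \]
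In particular, there is a smooth hypersurface of degree \(e\) defined over \(\bQ\) on which every complex curve has gonality at least \(e-2n+1\).
\end{theorem}

\subsection{Unconditional results}

Let \(X\) be a smooth projective variety of positive dimension and let \(d \geq 1\).
We say that \(X\) has \defterm{property \((P_d)\)} if at least one of the following holds:
\begin{enumerate}[(a)]
\item there is a dense open set in \(X\), any \(2d\) distinct points of which impose independent conditions on \(H^0(X, K_X)\);
\item there is a morphism \(\phi \colon X \to \bP^N\), birational onto its image, such that \(K_X \otimes \phi^*\cO(-d)\) has a non-zero section.
\end{enumerate}
Property \((P_d)\) implies \((P_k)\) for \(1 \leq k \leq d\).
A smooth hypersurface of degree \(e\) in \(\bP^{n+1}\) satisfies (b) with \(d = e-n-2\).

A subvariety of the symmetric power \(X^{(d)}\) is \emph{sweeping} if it parametrises cycles of \(d\) distinct points, each of which moves over a dense subset of \(X\).
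The precise definition is in section~\ref{sec:definitions}.

\begin{theorem} \label{thm:sweeping}
If \(X\) has property \((P_d)\), then every sweeping subvariety of \(X^{(d)}\) is of general type.
\end{theorem}

This has the following consequences.
Recall that the Bombieri--Lang conjecture, which is open, says that rational points are never Zariski dense on a positive-dimensional variety of general type over a number field.

\begin{theorem} \label{thm:nondense}
Suppose that \(X\) has property \((P_d)\).
\begin{enumerate}[(i)]
\item Conjecture~\ref{conj:lang} implies that \(\Exc_d(X) \neq X\).
\item If \(X\) is defined over a number field \(F\), then the Bombieri--Lang conjecture implies that the points of degree at most \(d\) over \(F\) are not Zariski dense in \(X\).
\end{enumerate}
\end{theorem}

Theorems \ref{thm:sweeping} and~\ref{thm:nondense}(i) become false if \(2d\) is replaced by \(2d-1\) in (a), or if \(\cO(-d)\) is replaced by \(\cO(1-d)\) in (b).
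Examples are given in section~\ref{ssec:sharp}.

\subsection{Previous results}

The closest earlier work is that of Bastianelli, De Poi, Ein, Lazarsfeld and Ullery \cite{bdelu}, which builds on \cite{lp} and \cite{bcd}.
They prove that a smooth hypersurface has covering gonality at least \(e-n\).
This places the curves of smaller gonality in a countable union of proper subvarieties, which might be dense.
Theorem~\ref{thm:smooth} replaces the countable union by a finite one, at the cost of \(1\) in the bound.

Using methods of Clemens \cite{clemens}, Ein \cite{ein} and Voisin \cite{voisin}, the same authors prove the inequality of Theorem~\ref{thm:general} for very general hypersurfaces \cite[section~3]{bdelu}.
That result excludes countably many proper subvarieties of the parameter space, so it gives no example over a number field.
Theorem~\ref{thm:general} gives the same inequality on a Zariski open set.
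Zariski general hypersurfaces of large degree are known to be hyperbolic \cite{brotbek}, but hyperbolicity by itself does not exclude hyperelliptic curves.

Arapura and Archava \cite{aa} show that \(X^{(d)}\) is of general type when \(X\) is of general type and \(\dim X \geq 2\).
This does not answer Question~\ref{question}, because a dense set of \(d\)-gonal curves in \(X\) need not give a dense set of rational curves in \(X^{(d)}\).
For that reason, Theorem~\ref{thm:sweeping} has to cover subvarieties of all dimensions.

Debarre and Klassen \cite{dk} prove unconditionally that a smooth plane curve of degree \(e \geq 7\) over a number field has finitely many points of degree at most \(e-2\).
Theorem~\ref{thm:nondense}(ii) gives a conditional analogue in all dimensions.

Several ideas in our proofs are borrowed.
Traces of holomorphic forms along families of zero-cycles go back to Mumford \cite{mumford}.
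They are combined with the Cayley--Bacharach condition in \cite{lp}, \cite{bcd} and \cite{bdelu}, in situations where the trace vanishes.
Here the trace is non-zero, and we use its kernel to recover the cycle.
Passing to a base of general type in order to apply Lang's conjectures in families is a familiar device; compare \cite{chm} and \cite{av}.

\subsection{Outline of paper}

Section~\ref{sec:definitions} fixes terminology and states the theorems which we quote.
Theorem~\ref{thm:sweeping} is proved in section~\ref{sec:sweeping}.
In section~\ref{sec:nondense} we prove a version of Theorem~\ref{thm:nondense}(i) for families, and obtain Theorems \ref{thm:smooth} and~\ref{thm:nondense}.
Section~\ref{sec:general} applies the version for families to subvarieties of the universal hypersurface, and proves Theorem~\ref{thm:general}.

\section{Definitions and notation} \label{sec:definitions}

\subsection{Varieties and gonality}

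Varieties are irreducible, reduced and quasi-projective, and are defined over \(\bC\) unless we say otherwise.
Topological terms refer to the Zariski topology.
A variety is \defterm{of general type} if a smooth projective model of it has big canonical bundle.
Points are of general type.

The \defterm{gonality} of a curve is the least degree of a non-constant map from its normalisation to \(\bP^1\).
The \defterm{covering gonality} of a positive-dimensional variety \(Y\) is the least \(d\) such that a general point of \(Y\) lies on a curve of gonality at most \(d\).
It is a birational invariant.

\subsection{Symmetric powers}

Let \(Z\) be a geometrically irreducible variety over a field of characteristic zero.
Let \(Z^{(k)}\) be its \(k\)-th symmetric power, and let \(Z^{(k)}_\circ\) be the open subset parametrising cycles of \(k\) distinct points.
We identify such a cycle with its support.
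The incidence scheme
\[ I = \{ (w,z) \in Z^{(k)}_\circ \times Z : z \in w \} \]
has projections \(p \colon I \to Z^{(k)}_\circ\) and \(q \colon I \to Z\).
The map \(p\) is finite \'etale of degree \(k\).

For a locally closed subvariety \(W \subset Z^{(k)}_\circ\), write \(I_W = p^{-1}(W)\).
Over \(\bC\), we say that \(W\) is \defterm{sweeping} if \(q\) is dominant on every irreducible component of \(I_W\).

\subsection{Quoted theorems}

The first theorem is due to Campana and P\u{a}un.

\begin{theorem} \cite[Theorem~7.11]{cp} \label{cp}
Let \(T\) be a smooth projective variety.
If some positive tensor power of \(\Omega^1_T\) contains a big line bundle as a subsheaf, then \(T\) is of general type.
\end{theorem}

The second is a case of the additivity of Kodaira dimension over a base of general type.

\begin{theorem} \cite{viehweg} \label{additivity}
Let \(W \to B\) be a dominant morphism of varieties.
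If \(B\) and the irreducible components of a general fibre are of general type, then so is \(W\).
\end{theorem}

This is usually stated for smooth projective varieties and connected fibres.
The form above follows by taking smooth projective models and a Stein factorisation, since a generically finite cover of \(B\) is again of general type.

\begin{theorem} \cite[Theorem~1.10]{bdelu} \label{covgon}
Let \(Y\) be a smooth projective variety of positive dimension, and let \(\phi \colon Y \to \bP^N\) be birational onto its image.
If \(m \geq 0\) and \(K_Y \otimes \phi^*\cO(-m)\) has a non-zero section, then \(\covgon(Y) \geq m+2\).
\end{theorem}

\section{Sweeping subvarieties of symmetric powers} \label{sec:sweeping}

This section proves Theorem~\ref{thm:sweeping}.
Let \(X\) have dimension \(n\) and property \((P_d)\), and let \(W \subset X^{(d)}_\circ\) be sweeping.
Traces of canonical forms on \(X\) give \(n\)-forms on a smooth projective model of \(W\).
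We show that these forms generate a sheaf with big determinant.

\subsection{Traces of canonical forms}

We first choose a dense open set \(U \subset X\).
In case (a), take the set given by the hypothesis.

In case (b), fix a non-zero section \(\sigma\) of \(K_X \otimes \phi^*\cO(-d)\).
Then \(H^0(X,K_X) \neq 0\), so \(X\) is not uniruled.
The union of the lines contained in \(\phi(X)\) is therefore a proper closed subset of \(\phi(X)\).
Choose \(U\) so that \(\phi\) is injective on \(U\), \(\sigma\) has no zero on \(U\), and \(\phi(U)\) meets none of these lines.

In both cases, any \(d\) distinct points of \(U\) impose independent conditions on
\[ V = H^0(X, K_X). \]
For each \(x \in U\), fix a basis of the fibre of \(K_X\) at \(x\), and let \(\epsilon_x \in V^\vee\) be evaluation at \(x\).

Every component of \(I_W\) dominates \(X\) and is finite over \(W\).
After replacing \(W\) by a dense open subset, we may therefore assume that \(W\) is smooth, that \(q \colon I_W \to X\) is smooth, and that \(q(I_W) \subset U\).

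Choose smooth projective compactifications \(T\) of \(W\) and \(\Gamma\) of \(I_W\) such that \(p\) and \(q\) extend to morphisms \(\Gamma \to T\) and \(\Gamma \to X\).
Here \(\Gamma\) may be disconnected.
Since \(I_W \to W\) is proper, the inverse image of \(W\) in \(\Gamma\) is \(I_W\).

For \(\omega \in V\), the direct image \(p_* q^* \omega\) is a \(\bar\partial\)-closed current of type \((n,0)\) on \(T\), and hence a holomorphic form.
This defines the trace map
\[ \tau \colon V \to H^0(T, \Omega^n_T). \]
Near a point \(w \in W\), the points of the cycle are given by local holomorphic submersions \(x_1, \dotsc, x_d\) from \(W\) to \(X\), and
\begin{equation} \label{eq:trace}
\tau(\omega) = x_1^*\omega + \dotsb + x_d^*\omega.
\end{equation}
Let \(\tau_w \colon V \to \Omega^n_T|_w\) be the trace followed by evaluation at \(w\).
Let \(\Lambda_w \subset V^\vee\) be the annihilator of \(\ker \tau_w\).

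\begin{lemma} \label{coefficients}
Every \(\lambda \in \Lambda_w\) can be written uniquely as \(\lambda = \sum_{x \in w} a_x(\lambda) \, \epsilon_x\).
None of the linear functions \(a_x \colon \Lambda_w \to \bC\) is identically zero.
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, we have \(\tau_w(\omega) = \sum_{x \in w} \epsilon_x(\omega) \, \eta_x\), where \(\eta_x\) is the pull-back of the chosen basis vector of \(K_X\) at \(x\).
The maps \(x_i\) are submersions, so every \(\eta_x\) is non-zero.

The elements of \(\Lambda_w\) are the functionals \(\ell \circ \tau_w = \sum_{x \in w} \ell(\eta_x) \, \epsilon_x\), where \(\ell\) is a linear functional on \(\Omega^n_T|_w\).
For each \(x\) we can choose \(\ell\) with \(\ell(\eta_x) \neq 0\).
Uniqueness holds because the \(\epsilon_x\) with \(x \in w\) are linearly independent.
\end{proof}

\subsection{Recovering a cycle from the trace}

A finite set \(S \subset \bP^N\) is \defterm{Cayley--Bacharach in degree \(m\)} if every form of degree \(m\) which vanishes at all but one of the points of \(S\) vanishes on the whole of \(S\).
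The next lemma is well known (see \cite[section~2]{bcd}), and we include the short proof.

\begin{lemma} \label{cb}
Let \(S \subset \bP^N\) be non-empty and Cayley--Bacharach in degree \(m \geq 0\).
Then \(\#S \geq m+2\).
If \(\#S \leq 2m+1\), then \(S\) lies on a line.
\end{lemma}

\begin{proof}
If \(\#S \leq m+1\), then a suitable product of \(m\) linear forms vanishes at all the points of \(S\) except one.
This proves the first assertion.

We prove the second by induction on \(m\).
It is vacuous for \(m=0\).
Suppose that \(m \geq 1\), \(\#S \leq 2m+1\) and \(S\) does not lie on a line.
For any line \(L\), there is a linear form which vanishes on \(L\) and at no point of \(S \setminus L\).
Multiplying by this form shows that the non-empty set \(S \setminus L\) is Cayley--Bacharach in degree \(m-1\).

Take \(L\) to pass through two points of \(S\).
Then \(\#(S \setminus L) \leq 2m-1\).
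By induction, \(S \setminus L\) consists of at least \(m+1\) points on a line \(L'\).
But then \(S \setminus L'\) is non-empty, is Cayley--Bacharach in degree \(m-1\), and has at most \(m\) points.
This contradicts the first assertion.
\end{proof}

\begin{proposition} \label{finite-fibres}
For each \(w \in W\), there are only finitely many \(w' \in W\) such that \(\Lambda_{w'} = \Lambda_w\).
\end{proposition}

\begin{proof}
Suppose that \(\Lambda_{w'} = \Lambda_w\) and \(w' \neq w\).
By Lemma~\ref{coefficients}, a general element of this space has all of its coefficients non-zero, both in its expression in terms of \(w\) and in its expression in terms of \(w'\).
Subtracting the two expressions gives a relation
\begin{equation} \label{eq:relation}
\sum_{x \in S} c_x \, \epsilon_x = 0, \qquad c_x \neq 0 \text{ for all } x \in S,
\end{equation}
where
\[ (w \setminus w') \cup (w' \setminus w) \subset S \subset w \cup w'. \]
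In particular \(1 \leq \#S \leq 2d\).
In case (a), this is impossible.

In case (b), apply \eqref{eq:relation} to the sections \(\sigma \cdot \phi^*G\), where \(G\) is a form of degree \(d\).
We find that \(\phi(S)\) is Cayley--Bacharach in degree \(d\).
By Lemma~\ref{cb}, \(\phi(S)\) lies on a line \(L\) and has at least \(d+2\) points.
At most \(d\) points of \(S\) belong to \(w'\), so at least two belong to \(w\).

Thus \(L\) is one of the finitely many lines which join two points of \(\phi(w)\).
By the choice of \(U\), each of these lines meets \(\phi(X)\) in a finite set.
Since \(w' \subset w \cup S\), the set \(\phi(w')\) is contained in a finite set which depends only on \(w\).
The proposition follows because \(\phi\) is injective on \(U\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sweeping}]
Let \(\cF \subset \Omega^n_T\) be the subsheaf generated by \(\tau(V)\), and let \(\rho\) be its rank.
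By Lemma~\ref{coefficients}, \(\rho \geq 1\).
Since \(T\) is smooth, the double dual \(\cL\) of \(\bigwedge^\rho \cF\) is a line bundle.
There are injections
\[ \cL \hookrightarrow \textstyle\bigwedge^\rho \Omega^n_T \hookrightarrow (\Omega^1_T)^{\otimes n\rho}. \]

The image of \(\bigwedge^\rho V\) in \(H^0(T,\cL)\) defines a rational map from \(T\) to projective space.
On the dense open subset of \(W\) where \(\tau_w\) has rank \(\rho\), this map sends \(w\) to the Pl\"ucker point of \(\Lambda_w\).
It has finite fibres there by Proposition~\ref{finite-fibres}.
Hence \(\cL\) is big, and \(T\) is of general type by Theorem~\ref{cp}.
\end{proof}

\subsection{Sharpness} \label{ssec:sharp}

Let \(d \geq 2\).
Let \(R\) be a projective K3 surface with infinitely many rational curves, such as an elliptic K3 surface with infinitely many sections.
Let \(A\) be the \(2d\)-th power of a very ample line bundle on \(R\).
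Let \(\pi \colon X \to R\) be the cyclic cover of degree \(d\) branched along a smooth member of \(|A^{\otimes d}|\), and let \(y\) be the tautological section of \(\pi^*A\).

The sections \(H^0(R,A)\) and \(y\) define an embedding \(\phi\) of \(X\), and \(K_X = \phi^*\cO(d-1)\).
Furthermore,
\[ H^0(X,K_X) = \bigoplus_{j=0}^{d-1} y^j \, H^0(R, A^{\otimes (d-1-j)}). \]
The summands with \(j \leq d-2\) allow us to prescribe polynomials in \(y\) of degree at most \(d-2\) independently on any \(2d\) fibres of \(\pi\).
A set of \(2d-1\) points has \(d\) points in at most one fibre, and the section \(y^{d-1}\) supplies the missing function on that fibre.
So any \(2d-1\) distinct points impose independent conditions on \(H^0(X,K_X)\).

However, the fibres of \(\pi\) form a sweeping subvariety of \(X^{(d)}\) which is birational to \(R\).
The curves lying over the rational curves of \(R\) have gonality at most \(d\), and they are dense in \(X\).

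\section{Non-density of exceptional subvarieties} \label{sec:nondense}

Here we prove Theorems \ref{thm:smooth} and~\ref{thm:nondense}.
An exceptional subvariety, or an algebraic point of small degree, determines a point of a symmetric power.
We take the closure of these points and show that it has a sweeping component.

\subsection{Inert points}

Let \(Z\) be a geometrically irreducible variety over a field \(F\) of characteristic zero.
A scheme-theoretic point \(y \in Z^{(k)}_\circ\) is \defterm{inert} if \(p^{-1}(y)\) consists of a single point.
We write \(z(y) \in Z\) for the image of that point under \(q\).

\begin{lemma} \label{closure}
Let \(\Sigma \subset Z^{(k)}_\circ\) be a set of inert points such that \(z(\Sigma)\) is dense in \(Z\).
Then there is a smooth, irreducible, locally closed \(F\)-subvariety \(W \subset Z^{(k)}_\circ\) such that:
\begin{enumerate}[(i)]
\item \(\Sigma \cap W\) is dense in \(W\);
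\item \(q \colon I_W \to Z\) is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure of \(\Sigma\) in \(Z^{(k)}_\circ\) has finitely many irreducible components, and \(\Sigma\) meets each of them in a dense subset.
For at least one component \(W_1\), the set \(q(I_{W_1})\) is dense in \(Z\).
Let \(W\) be the smooth locus of \(W_1\).
Since \(p\) is \'etale, \(I_W\) is dense in \(I_{W_1}\).
So \(q(I_W)\) is dense in \(Z\).

The scheme \(I_W\) is smooth, so its irreducible components are disjoint.
Each of them is finite \'etale over \(W\), and hence maps onto \(W\).
As \(W\) contains an inert point, there is only one component.

By generic smoothness, \(q\) is smooth outside a proper closed subset of \(I_W\).
The image of this subset under \(p\) is a proper closed subset of \(W\), and we remove it from \(W\).
\end{proof}

\subsection{Exceptional subvarieties in families}

\begin{proposition} \label{families}
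Assume Conjecture~\ref{conj:lang}.
Let \(f \colon Z \to B\) be a smooth projective morphism of smooth varieties, whose fibres are connected and have property \((P_d)\).

Then the union of the \(d\)-exceptional subvarieties of the fibres of \(f\) is not dense in \(Z\).
\end{proposition}

\begin{proof}
Suppose that the union is dense.
This remains true if we shrink \(B\) or pull back to a connected finite \'etale cover of \(B\).
Every variety has a generically finite cover of general type.
So we may assume that \(B\) is of general type.

There are an integer \(k \leq d\) and a set \(\cS\) of subvarieties of fibres, with dense union, such that each \(Y \in \cS\) has a dominant rational map of degree exactly \(k\) to a variety \(R_Y\) which is not of general type.

Restrict this map to dense open subsets on which it is finite \'etale.
Its fibres then define an injective morphism from an open subset of \(R_Y\) to \(Z^{(k)}_\circ\), which is birational onto its image.
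Let \(y_Y\) be the generic point of the image.
The pull-back of \(I\) along this morphism is an open subset of \(Y\).
Therefore \(y_Y\) is inert, and \(z(y_Y)\) is the generic point of \(Y\).

Apply Lemma~\ref{closure} to \(\Sigma = \{ y_Y : Y \in \cS \}\) to obtain \(W\).
If \(y_Y \in W\), then the closure of \(y_Y\) in \(W\) is birational to \(R_Y\).
So the subvarieties of \(W\) which are not of general type are dense in \(W\).
To contradict Conjecture~\ref{conj:lang}, we show that \(W\) is of general type.

The cycles contained in a single fibre of \(f\) form a closed subset of \(Z^{(k)}_\circ\).
This subset contains \(\Sigma\), and so it contains \(W\).
Hence \(f \circ q \colon I_W \to B\) descends to a dominant morphism \(g \colon W \to B\).

Let \(b \in g(W)\), and let \(W'\) be an irreducible component of \(g^{-1}(b)\).
By base change, \(q\) restricts to a smooth morphism \(p^{-1}(g^{-1}(b)) \to Z_b\).
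Its source is thus smooth, and each of its components has open image in \(Z_b\).
The components of \(I_{W'}\) are among these components.
Therefore \(W'\) is a sweeping subvariety of \(Z_b^{(k)}\).

Since \(Z_b\) has property \((P_k)\), Theorem~\ref{thm:sweeping} shows that \(W'\) is of general type.
By Theorem~\ref{additivity}, so is \(W\).
\end{proof}

Theorem~\ref{thm:nondense}(i) is the case of Proposition~\ref{families} in which \(B\) is a point.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let \(d = e-n-2\).
Let \(B\) be a smooth affine locally closed subvariety of the space of forms of degree \(e\) which define smooth hypersurfaces.
Let \(Z \subset B \times \bP^{n+1}\) be the corresponding family.
Its fibres have property \((P_d)\).

By Proposition~\ref{families}, there is a form \(G\) with coefficients in \(\cO(B)\) which vanishes on \(\Exc_d(Z_b)\) for every \(b \in B\), but not on the whole of \(Z\).
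For \(b\) in a dense open subset of \(B\), the form \(G_b\) does not vanish identically on \(Z_b\).
By Noetherian induction, finitely many such open subsets, for varying \(B\), cover the space of smooth hypersurfaces.
This gives the bound on the degree.
\end{proof}

\subsection{Algebraic points of small degree}

\begin{proof}[Proof of Theorem~\ref{thm:nondense}(ii)]
Regard \(X\) as a variety over \(F\).
If the points of degree at most \(d\) are dense, then so are the closed points of degree exactly \(k\), for some \(k \leq d\).
Each of them is \(z(y)\) for an inert \(F\)-rational point \(y\) of \(X^{(k)}_\circ\).

Apply Lemma~\ref{closure} to these points \(y\).
The resulting variety \(W\) has a dense set of \(F\)-rational points, so it is geometrically irreducible.
Because \(q \colon I_W \to X\) is smooth, \(W_\bC\) is sweeping and has positive dimension.
It is of general type by Theorem~\ref{thm:sweeping}.
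This contradicts the Bombieri--Lang conjecture.
\end{proof}

\section{Subvarieties of a general hypersurface} \label{sec:general}

This section proves Theorem~\ref{thm:general}.
If the subvarieties which violate the inequality occur in a dense set of hypersurfaces, then their closure is a family of subvarieties of the generic hypersurface.
The members of this family have positive canonical bundles.
We reach a contradiction from Theorem~\ref{covgon} if taking the closure does not increase the dimension, and from Proposition~\ref{families} if it does.

Let \(B \subset H^0(\bP^{n+1}, \cO(e))\) be the open set of forms which define smooth hypersurfaces.
Let \(\cX \subset B \times \bP^{n+1}\) be the universal hypersurface.
The group \(\GL_{n+2}\) acts on \(\cX\).
We write \(\cO(j)\) for any pull-back of \(\cO_{\bP^{n+1}}(j)\).
By adjunction, \(K_\cX \cong \cO(e-n-2)\).

\subsection{Canonical bundles of subvarieties}

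The following lemma is due to Ein \cite{ein} and Voisin \cite{voisin}.
We recall its proof.

\begin{lemma} \label{ein}
Let \(\cZ \subset \cX\) be a \(\GL_{n+2}\)-invariant closed subvariety of dimension \(\dim B + r\).
Let \(\nu \colon \cZ' \to \cZ\) be a resolution of singularities.

Then \(K_{\cZ'} \otimes \cO(-(e-2n-2+r))\) has a non-zero section.
\end{lemma}

\begin{proof}
Let \(M\) be the vector bundle on \(\bP^{n+1}\) whose fibre at \(x\) is the space of forms of degree \(e\) vanishing at \(x\).
Then \(\cX\) is open in the total space of \(M\).
So the relative tangent bundle of \(\cX \to \bP^{n+1}\) is the pull-back of \(M\).

The fibre of \(\Omega^1_{\bP^{n+1}}(1)\) at \(x\) is the space of linear forms vanishing at \(x\).
Multiplication therefore makes \(M\) a quotient of \(\Omega^1_{\bP^{n+1}}(1) \otimes H^0(\bP^{n+1}, \cO(e-1))\).
Since \(\Omega^1_{\bP^{n+1}}(2)\) is globally generated, so is \(M(1)\).

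By invariance, \(\cZ\) dominates \(\bP^{n+1}\).
At a general point of \(\cZ\), the tangent space of \(\cX\) is thus spanned by the tangent space of \(\cZ\) and the fibre of \(M\).
Let \(c = n-r\) be the codimension of \(\cZ\).
Choose sections \(v_1, \dotsc, v_c\) of \(M(1)\) which span a complement to the tangent space of \(\cZ\) at one such point.
Then \(\xi \mapsto \nu_*\xi \wedge v_1 \wedge \dotsb \wedge v_c\) is a non-zero map
\[ K_{\cZ'}^{-1} \to \nu^* K_\cX^{-1} \otimes \cO(c) \cong \cO(-(e-2n-2+r)). \qedhere \]
\end{proof}

\subsection{Gonality bounds on an open set}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
It is enough to treat each \(s \in \{1, \dotsc, n\}\) separately.
Let \(d = e-2n+s-1\).
We may assume that \(d \geq 1\), since otherwise the inequality is trivial.

Let \(\cS\) be the set of \(s\)-dimensional closed subvarieties \(Y\) of fibres of \(\cX \to B\) such that \(\covgon(Y) \leq d\).
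We must show that the closure of their union does not dominate \(B\).

Suppose that some irreducible component \(\cZ\) of this closure dominates \(B\).
The members of \(\cS\) which lie in \(\cZ\) are dense in \(\cZ\).
The connected group \(\GL_{n+2}\) preserves \(\cS\), so it preserves \(\cZ\).
Let
\[ r = \dim \cZ - \dim B, \qquad m = e-2n-2+r. \]

Let \(\nu \colon \cZ' \to \cZ\) be a projective resolution, and let \(\cZ' \to B' \to B\) be the Stein factorisation.
Choose a dense open set \(B_0 \subset B\) over which the following hold:
\begin{enumerate}[(i)]
\item \(B' \to B\) is \'etale, and \(\cZ' \to B'\) is smooth with connected fibres of dimension \(r\);
\item each of these fibres meets the open set on which \(\nu\) is an isomorphism and the section from Lemma~\ref{ein} does not vanish.
\end{enumerate}
The irreducible components of \(\cZ_b\), for \(b \in B_0\), are then the birational images of fibres \(Z'\) of \(\cZ' \to B'\).
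The bundle \(K_{\cZ'}\) restricts to \(K_{Z'}\) on such a fibre.
Hence \(K_{Z'} \otimes \cO(-m)\) has a non-zero section.

Some \(Y \in \cS\) lies in \(\cZ_b\) with \(b \in B_0\), so \(r \geq s\).

Suppose that \(r = s\).
Then \(Y\) is a component of \(\cZ_b\), and \(m = d-1 \geq 0\).
Theorem~\ref{covgon} gives \(\covgon(Y) \geq d+1\), contrary to the definition of \(\cS\).

Suppose that \(r > s\).
Then \(m \geq d\), so the fibres \(Z'\) have property \((P_d)\).
In each member of \(\cS\), the curves of gonality at most \(d\) are dense.
Such curves, contained in fibres over \(B_0\), are therefore dense in \(\cZ\).
Those which meet the locus over which \(\nu\) is an isomorphism lift to curves of the same gonality in the fibres \(Z'\), and these lifts are dense in \(\cZ'\).
This contradicts Proposition~\ref{families}.

The last assertion of the theorem follows because \(B(\bQ)\) is dense in \(B\).
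\end{proof}

Finally, Theorem~\ref{thm:general} gives a lower bound for the degree of every transcendental point.

\begin{corollary}
Assume Conjecture~\ref{conj:lang}, and let \(X\) belong to the open set of Theorem~\ref{thm:general}.
Let \(j \geq 1\), and let \(L\) be an extension of \(\bC(t_1, \dotsc, t_j)\) of degree at most \(e-2n\).

Then \(X(L) = X(\bC)\).
\end{corollary}

\begin{proof}
Let \(Y \to \bP^j\) be the normalisation of \(\bP^j\) in \(L\).
A point of \(X(L) \setminus X(\bC)\) is a non-constant rational map \(\psi \colon Y \dashrightarrow X\).
Choose \(y \in Y\) at which \(Y \to \bP^j\) is \'etale and \(\psi\) is defined with non-zero derivative.
Take a general line through the image of \(y\), and let \(C\) be the component of its inverse image which contains \(y\).

Then \(C\) has gonality at most \(e-2n\), and \(\psi\) is not constant on \(C\).
A curve dominated by \(C\) has gonality no greater than that of \(C\) \cite{poonen}.
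So \(X\) contains a curve of gonality at most \(e-2n\), contradicting Theorem~\ref{thm:general}.
\end{proof}

\end{document}
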